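\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{klem}[thm]{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Nilpotency and displacement functions]
{Nilpotency, almost nonnegative curvature, and displacement functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Kapovitch, Petrunin and Tuschmann that
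an almost nonnegatively curved $m$-manifold has a $C(m)$-nilpotent fundamental
group and is finitely covered by a nilpotent space. Their fibration over a
nilmanifold is obtained on the way. The proofs use no gradient flow on
Alexandrov spaces, no iterated blow-up, and neither Yamaguchi's fibration
theorem nor the Fukaya--Yamaguchi theorem.
\end{abstract}

\maketitle

\section{Introduction}

A manifold that can shrink to a point under a lower curvature bound is subject
to strong topological restrictions. Several of them were proved by Kapovitch,
Petrunin and Tuschmann in \cite{KPT}. The purpose of this article is to derive
these from classical comparison geometry. All manifolds are connected.

\begin{defn}
A closed manifold $M$ is \emph{almost nonnegatively curved} if for every $n$ it
has a Riemannian metric with $\sec\ge-1/n$ and $\diam\le 1/n$.
\end{defn}

This property passes to finite covers. Our main tool is an inequality for the
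displacement of a deck transformation along a geodesic that minimizes in the
quotient. We combine it with a base point that minimizes an explicit sum over
the deck group.

\subsection{}
The following earlier results are the closest to ours.
\begin{enumerate}[$\diamond$]
\item Gromov \cite{G1} bounded the number of generators of $\pi_1M$.
\item Fukaya and Yamaguchi \cite{FY} showed that $\pi_1M$ is virtually
nilpotent, using Yamaguchi's fibration theorem \cite{Yam}.
\item Theorems \ref{A}, \ref{B} and \ref{C} below come from \cite{KPT}.
There, Theorem \ref{B} is proved with gradient flows on Alexandrov spaces, a
tower of blow-ups, their limit fundamental groups, and \cite{Yam}. Theorems
\ref{A} and \ref{C} are built on \cite{FY} and \cite{Yam}.
\item Xu and Yao \cite{XY} extended that proof of Theorem \ref{B} to
Alexandrov spaces. Kapovitch and Wilking \cite{KW} treated lower Ricci bounds by
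means of Cheeger--Colding theory; see also \cite{DSZZ}.
\item The structure theory of approximate groups \cite{BGT} gives virtual
nilpotency, but no bound on the index. Wang \cite{Wang} recently used it to
prove a fibration theorem under weaker curvature assumptions.
\end{enumerate}
None of these results is assumed here.

\subsection{}
A connected CW complex is \emph{nilpotent} if its fundamental group is
nilpotent and each higher homotopy group has a finite invariant filtration with
trivial action on the successive quotients. The two nilpotency theorems of
\cite{KPT} are as follows.

\begin{main}[Nilpotency Theorem]\label{A}
Every almost nonnegatively curved manifold has a finite cover which is a
nilpotent space.
\end{main}

\begin{main}[$C$-Nilpotency Theorem]\label{B}
The fundamental group of an almost nonnegatively curved $m$-manifold has a
nilpotent subgroup of index at most $C(m)$.
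\end{main}

\subsection{}
We pass from Theorem \ref{B} to Theorem \ref{A} through a fibration.

\begin{main}[Fibration Theorem]\label{C}
Every almost nonnegatively curved manifold has a finite cover which is a smooth
fiber bundle over a nilmanifold $N$ with simply connected fiber.

Moreover, the universal cover carries complete metrics $g_n$ with
$\sec\ge-o(1)$ that converge to $\R^{\dim N}$, and for each large $n$ the bundle
can be chosen so that its fiber is the regular fiber of $g_n$ over $0$.
\end{main}

In \cite{KPT} the second assertion is expressed by calling the fiber almost
nonnegatively curved in the generalized sense. That wording also asks for a
fiber independent of $n$. We obtain this except when the fiber has dimension
four; see Remark \ref{rmk:fiber}. Theorems \ref{A} and \ref{B} are not affected.

\subsection{}
Section \ref{s:tools} contains four lemmas of comparison geometry. Theorem
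\ref{B} is proved in Section \ref{s:B}, Theorem \ref{C} in Section \ref{s:C},
and Theorem \ref{A} in Section \ref{s:A}. Section \ref{s:open} lists two
questions.

Several ideas are borrowed. From \cite{KPT} we take the plan of filtering
$\pi_1M$ by normal subgroups with virtually abelian quotients and bounded outer
actions, and of bounding these actions by counting. The scheme of Section
\ref{s:A}, which contracts a ball and then uses integrality, is also theirs.
Gaps between scales are used as in \cite{FY,KW}. Lemma \ref{l:disp} is an
elementary case of the distance estimate for gradient curves \cite{PP}. Centers
of mass defined by the group logarithm appear in \cite{BK}, and much more
general relatives of Lemma \ref{l:coord} are obtained from approximate groups in
\cite{Zam,Wang}.

What we believe to be new is the proof of Key Lemma \ref{l:key}, which replaces
both the gradient push and the blow-ups, and the direct construction of the
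fibration in Section \ref{s:C}.

\section{Displacement functions}\label{s:tools}

In this section and the next, $Y$ is a complete Riemannian $m$-manifold with
$\sec\ge-1$, and $G\ne1$ is a group acting on $Y$ freely, properly
discontinuously and isometrically. Put
\[
d_g(x)=d(x,gx),\qquad S(x,r)=\{g\in G: d_g(x)\le r\},\qquad
\rho(x)=\min_{g\ne1}d_g(x).
\]
Then $S(ax,r)=aS(x,r)a^{-1}$ for $a\in G$. When a base point $p$ is fixed, we
write $|g|=d_g(p)$. The orbit of $x$ is $\rho(x)$-separated, so by the
Bishop--Gromov inequality
\begin{equation}\label{e:pack}
\#S(x,r)\le \mathrm{const}(m)\cdot(r/\rho(x))^m\qquad\text{for }\rho(x)\le r\le2.
\end{equation}
If $\diam(Y/G)\le\eps$, then cutting the segment $[x,gx]$ into pieces of length
at most $\eps$ shows that
\begin{equation}\label{e:cut}
g\text{ is a product of at most }1+d_g(x)/\eps\text{ elements of }S(x,3\eps).
\end{equation}

\subsection{Horizontal segments}
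A segment is a minimizing geodesic. For a subgroup $H\subset G$, call a segment
$[p,q]$ \emph{$H$-horizontal} if $d(p,hq)\ge d(p,q)$ for all $h\in H$. This
means that it still minimizes in $Y/H$. Hence its reverse and its subsegments
are $H$-horizontal too.

\begin{lem}\label{l:disp}
Let $[p,q]$ be an $H$-horizontal segment of length at most $1$, and let
$x\in[p,q]$ satisfy $d(p,x)=t\cdot d(p,q)$. Then for all $g\in H$
\[
d_g(x)\ge t^2\,d_g(q)\qquad\text{and}\qquad d_g(x)\ge(1-t)^2\,d_g(p).
\]
\end{lem}

\begin{proof}
Let $g\ne1$. Parametrize the segment by arclength as $c(\tau)$ with $c(0)=p$,
and put $h(\tau)=d_g(c(\tau))$. Fix $\tau>0$ and a segment from $c(\tau)$ to
$gc(\tau)$. Let $\alpha$ and $\beta$ be the angles it makes at its ends with the
backward directions of $c$ and $gc$. By horizontality and Toponogov's theorem,
\[
\cosh\tau\le\cosh d(p,gc(\tau))\le\cosh\tau\cosh h-\sinh\tau\sinh h\cos\alpha.
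\]
Thus $\cos\alpha\le\coth\tau\cdot\tanh(h/2)\le h/\tau$, as $\tau\le1$. Since also
$d(gp,c(\tau))\ge\tau$, the same bound holds for $\cos\beta$. By the first
variation formula, the upper right derivative of $h$ is at most
$\cos\alpha+\cos\beta\le2h/\tau$. So $h/\tau^2$ is nonincreasing, which is the
first inequality. Reversing the segment gives the second.
\end{proof}

\subsection{Short basis}
The following variant of Gromov's short basis \cite{G1} also controls the length
of words.

\begin{lem}\label{l:basis}
For each $p\in Y$ there are at most $k=k(m)$ elements $u_i\in S(p,1)$ such that
every $g\in S(p,1)$ is a product $u_{i_1}\cdots u_{i_r}$ with
\[
|u_{i_j}|\le|g|\qquad\text{and}\qquad\textstyle\sum_j|u_{i_j}|\le3|g|.
\]
In particular, there are at most $k+1$ distinct groups $\langle S(p,r)\rangle$
with $0\le r\le1$.
\end{lem}

\begin{proof}
Choose a segment $[p,gp]$ for each $g\ne1$ in $S(p,1)$, and go through these
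elements in order of increasing $|g|$. Keep an element if its segment makes an
angle greater than $\pi/6$ with the segments of all elements kept so far. At
most $k(m)$ elements are kept.

For every $g\ne1$ there is a kept $u$ with $|u|\le|g|$ and angle at most
$\pi/6$. In the hyperbolic plane, consider a hinge with angle $\pi/6$ and sides
$a\le b\le1$. The distance between its ends is convex in $a$, equals $b$ at
$a=0$, and is at most $2b/3$ at $a=b$. So it is at most $b-a/3$. By Toponogov's
theorem $|u^{-1}g|\le|g|-|u|/3$, and induction on $|g|$ finishes the proof.
\end{proof}

\subsection{Two classical arguments}
We use Milka's splitting theorem \cite[10.5.1]{BBI}: a complete, locally compact
space of nonnegative curvature that contains a line splits off $\R$ as a metric
factor. The next lemma goes back to Cheeger and Gromoll \cite{CG}.

\begin{lem}\label{l:split}
A finite-dimensional Alexandrov space of nonnegative curvature is a product
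$\R^s\times X'$ such that all isometries split and the isometry group of $X'$
has bounded orbits.
\end{lem}

\begin{proof}
Split off lines until $X'$ has none. Every line is then parallel to $\R^s$, so
isometries split. Suppose that $r_i=d(p,g_ip)\to\infty$ for isometries $g_i$ of
$X'$. We may assume that the segments $[p,g_ip]$ converge to a ray $c$. By
comparison, $d(g_ip,c(r_i))=o(r_i)$. Hence the comparison angle at $g_ip$
between $p$ and $c(2r_i)$ tends to $\pi$. Moved by $g_i^{-1}$, these hinges
subconverge to a line in $X'$, a contradiction.
\end{proof}

The compactness argument that follows is of the kind used in \cite{G2,FY}.

\begin{lem}\label{l:ab}
Given $m$ and $R$, there are $\eta>0$ and $I$ with the following property. If
$\rho(p)\le\eta$ and $G$ is generated by $S(p,R\rho(p))$, then $G$ has an abelian
subgroup of index at most $I$.
\end{lem}

\begin{proof}
Take counterexamples $(Y_n,p_n,G_n)$ for $\eta=1/n$ and $I=n$, rescaled so that
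$\rho(p_n)=1$. By \eqref{e:pack} the number of generators is bounded. Along a
subsequence this number is constant, $(Y_n,p_n)$ converges to an Alexandrov
space $(X,p)$ of nonnegative curvature, and the generators converge to
isometries of $X$. Let $G_\infty$ be the group they generate.

A word in the generators is either trivial in $G_n$ or moves $p_n$ by at least
$1$. Hence each relation of $G_\infty$ holds in $G_n$ for large $n$, and each
nontrivial element of $G_\infty$ moves $p$ by at least $1$. By Lemma
\ref{l:split}, $G_\infty$ acts on $\R^s$ with finite kernel and discrete image.
The image is virtually abelian by Bieberbach's theorem. So the finitely
generated group $G_\infty$ is virtually abelian as well, and in particular
finitely presented. Therefore $G_n$ is a quotient of $G_\infty$ for large $n$, a
contradiction.
\end{proof}

\section{$C$-nilpotency of the fundamental group}\label{s:B}

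As in \cite{KPT}, we prove Theorem \ref{B} in the following stronger form.

\begin{thm}\label{t:B}
There are $\eps(m)>0$ and $C(m)$ such that the fundamental group of a closed
Riemannian $m$-manifold with $\sec\ge-1$ and $\diam\le\eps(m)$ has a nilpotent
subgroup of index at most $C(m)$.
\end{thm}

\subsection{A normal subgroup of short elements}

\begin{klem}\label{l:key}
Given $m$ and $K\ge1$, there are $\eps>0$ and $C$ with the following property.
Suppose $\diam(Y/G)\le\eps$, and put $\bar\rho=\max_x\rho(x)$. Then $G$ has a
normal subgroup $L$ such that
\begin{enumerate}[(i)]
\item $L\supset S(p,K\bar\rho)$ for some $p\in Y$;
\item the image of $G\to\Out(L)$ has at most $C$ elements;
\item $L$ has an abelian subgroup of index at most $C$.
\end{enumerate}
\end{klem}

\begin{proof}
All constants depend only on $m$ and $K$, and $\eps$ is taken small in terms of
them. Note that $\bar\rho\le3\eps$ by \eqref{e:cut}.

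\smallskip
\emph{Step 1: the base point.}
Put $\nu=m+1$. Summing \eqref{e:pack} over dyadic annuli gives $A=A(m)$ such
that
\begin{equation}\label{e:sum}
\sum_{1\ne g\in S(x,2)}d_g(x)^{-\nu}\le A\,\rho(x)^{-\nu}\qquad\text{for all }x.
\end{equation}
The function
\[
\Theta(x)=\sum_{g\ne1}\max\{d_g(x)^{-\nu}-1,\,0\}
\]
is continuous and $G$-invariant. Let $p$ be a point where it is minimal.
Comparing $p$ with a point where $\rho=\bar\rho$, we get
$\rho(p)^{-\nu}-1\le\Theta(p)\le A\bar\rho^{-\nu}$. Hence
\begin{equation}\label{e:thick}
\rho(p)^{-\nu}\le(A+1)\,\bar\rho^{-\nu}.
\end{equation}

\smallskip
\emph{Step 2: elements that are short at $p$ stay short.}
We claim that for each $R\ge1$ there is $R^+\ge R$, depending only on $m$ and
$R$, for which the following holds provided $2R\bar\rho\le1$.
\begin{itemize}
\item[$(*)$] Let $H$ be a subgroup containing $S(p,R\bar\rho)$. Let $[p,q]$ be an
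$H$-horizontal segment of length at most $1$ whose first half is
$G$-horizontal. Then $S(p,R\bar\rho)\subset S(q,R^+\bar\rho)$.
\end{itemize}
Take a small $t\le1/4$, and let $x\in[p,q]$ satisfy $d(p,x)=\frac t2\,d(p,q)$.
Lemma \ref{l:disp}, applied to the first half, gives
$d_g(x)\ge(1-t)^2d_g(p)$ for \emph{all} $g\in G$. So when we move from $p$ to
$x$, the term of $\Theta$ indexed by $g$ grows by at most
$((1-t)^{-2\nu}-1)\,d_g(p)^{-\nu}$, and it stays zero if $d_g(p)>2$.

Suppose that some $u\in S(p,R\bar\rho)$ has $d_u(x)>2R\bar\rho$. Then its term
drops by at least $(1-2^{-\nu})(R\bar\rho)^{-\nu}$. By \eqref{e:sum},
\eqref{e:thick} and the choice of $p$,
\[
0\le\bar\rho^{\,\nu}\bigl(\Theta(x)-\Theta(p)\bigr)
\le\bigl((1-t)^{-2\nu}-1\bigr)A(A+1)-(1-2^{-\nu})R^{-\nu}.
\]
Fix $t=t(m,R)$ so small that the right side is negative. Then
$d_u(x)\le2R\bar\rho$ for all $u\in S(p,R\bar\rho)$. Now apply Lemma
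\ref{l:disp} to the whole segment to get $d_u(q)\le(2/t)^2\cdot2R\bar\rho$. This
proves $(*)$ with $R^+=8R/t^2$.

\smallskip
\emph{Step 3: the subgroup.}
Put $R_0=K$ and $R_{j+1}=R_j^+$. Assume $2R_{k+1}\bar\rho\le1$, where $k$ is the
constant of Lemma \ref{l:basis}. By that lemma, two consecutive groups among
$\langle S(p,R_j\bar\rho)\rangle$, $0\le j\le k+1$, coincide. So for some $R$
with $K\le R\le R^+\le R_{k+1}$ we can define
\[
L=\langle S(p,R\bar\rho)\rangle=\langle S(p,R^+\bar\rho)\rangle.
\]
Then (i) is clear, and (iii) follows from \eqref{e:thick} and Lemma \ref{l:ab}
applied to $L$.

\smallskip
\emph{Step 4: $L$ is normal.}
Suppose that the normalizer $H$ of $L$ is a proper subgroup. Let $a$ be a
shortest element of $G\setminus H$; by \eqref{e:cut}, $|a|\le3\eps$. A segment
$[p,ap]$ is $H$-horizontal, because $ha\notin H$ for $h\in H$.

Its first half is $G$-horizontal. Indeed, any orbit point $gp$ is at distance at
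least $|a|$ from $p$ if $g\notin H$, and from $ap$ if $g\in H$. In both cases it
is at distance at least $|a|/2$ from the midpoint. Thus $(*)$ gives
\[
L\subset\langle S(ap,R^+\bar\rho)\rangle=aLa^{-1}.
\]
The same applies to $a^{-1}$, which is also a shortest element of
$G\setminus H$. Hence $a\in H$, a contradiction.

\smallskip
\emph{Step 5: the outer action.}
Every $x\in Y$ has a translate $gx$ joined to $p$ by a $G$-horizontal segment.
Applying $(*)$ to this segment and conjugating by $g^{-1}$, we see that
\begin{equation}\label{e:everywhere}
L\cap S(x,R^+\bar\rho)\text{ generates }L\text{ for every }x\in Y.
\end{equation}

Let $a\in S(p,1)$, and let $b$ be a shortest element of the coset $La$. A segment
$[p,bp]$ is then $L$-horizontal. Let $T$ be the generating set
\eqref{e:everywhere} at its midpoint. By Lemma \ref{l:disp}, the elements of $T$
move both $p$ and $bp$ by at most $4R^+\bar\rho$. In other words,
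\[
T\subset E\quad\text{and}\quad b^{-1}Tb\subset E,\qquad\text{where }
E=S(p,4R^+\bar\rho).
\]
So conjugation by $b$ on $L$ is determined by a partially defined map from $E$
to $E$. By \eqref{e:pack} and \eqref{e:thick}, the number of such maps is at most
an integer $D=D(m,K)$. Therefore the image of $S(p,1)$ in $\Out(L)$ has at most
$D$ elements.

Assume $3\eps D\le1$. Then the images of the sets $S(p,3\eps)^j$, $0\le j\le D$,
form an increasing chain of nonempty sets of size at most $D$. Two consecutive
ones coincide, so they equal the image of $G$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
Let $\Gamma=\pi_1M$ act on the universal cover $\tilde M$. Take $\eps\le1/3$ and
$C$ from the Key Lemma with $K=4^k$. Put $H_0=1$. As long as $H_i\ne\Gamma$,
apply the Key Lemma to $G=\Gamma/H_i$ acting on $Y=\tilde M/H_i$, and let
$H_{i+1}\trianglelefteq\Gamma$ be the preimage of $L$.

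This process reaches $\Gamma$ in at most $k$ steps. Otherwise, for $0\le i\le k$
consider the $\Gamma$-invariant functions
\[
\rho_i(x)=\min_{\gamma\notin H_i}d_\gamma(x)
\]
on $\tilde M$, with maxima $\bar\rho_i\le3\eps$. By (i),
$\bar\rho_{i+1}>4^k\bar\rho_i$.

By Lemma \ref{l:disp}, the value of $\rho_i$ at the midpoint of a
$\Gamma$-horizontal segment is at least a quarter of its value at either end.
Start at a maximum point of $\rho_0$. For $i=1,\dots,k$ in turn, move halfway
along a $\Gamma$-horizontal segment to a maximum point of $\rho_i$. We arrive at
a point $z$ with $\rho_i(z)\ge4^{-k}\bar\rho_i$ for all $i$. Thus
\[
0<\rho_0(z)<\rho_1(z)<\dots<\rho_k(z)\le1.
\]
The group $\langle S(z,r)\rangle$ lies in $H_i$ exactly when $r<\rho_i(z)$. So it
takes at least $k+2$ values, contrary to Lemma \ref{l:basis}.

Now fix a step, with groups $G=\Gamma/H_i$ and $L=H_{i+1}/H_i$. Let $Z$ be the
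centralizer of $L$ in $G$, and let $L_0\subset L$ be abelian of index at most
$C$. The kernel of $G\to\Out(L)$ is $LZ$, so $[G:L_0Z]\le C^2$. Moreover
$L\cap L_0Z=L_0(L\cap Z)$ is central in $L_0Z$.

Let $\Gamma'$ be the intersection, over all steps, of the preimages of the
groups $L_0Z$. Then $[\Gamma:\Gamma']\le C^{2k}$, and the groups
$\Gamma'\cap H_i$ form a central series of $\Gamma'$. \qed

\section{Proof of the Fibration Theorem}\label{s:C}

\subsection{The limit}
Let $M$ be almost nonnegatively curved. A finitely generated nilpotent group is
virtually torsion free. So by Theorem \ref{B} we may pass to a finite cover and
assume that $\Gamma=\pi_1M$ is torsion free and nilpotent, of class $c$ and
Hirsch rank $\ell$. If $\Gamma=1$, Theorems \ref{A} and \ref{C} are trivial, so
assume $\Gamma\ne1$.

By Malcev's theorem \cite[Ch.~II]{Rag}, $\Gamma$ is a lattice in a simply
connected nilpotent Lie group $\cN$ of dimension $\ell$. We identify such groups
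with their Lie algebras by the exponential map. Then homomorphisms are linear,
and the product is given by the Campbell--Hausdorff polynomial.

Take metrics on $M$ with $\sec\ge-o(1)$ and diameters $\delta_n\to0$. Lift them
to $\tilde M$ and fix $p\in\tilde M$. Distances, norms $|\gamma|$ and sets
$S(p,r)$ refer to the $n$-th metric, and we pass to subsequences freely.

The pointed universal covers converge to a homogeneous Alexandrov space of
nonnegative curvature. By Lemma \ref{l:split} it is a product of $\R^s$ and a
compact space. After multiplying the metrics by factors tending to zero slowly
enough, we may assume that the limit is $(\R^s,0)$.

The actions of $\Gamma$ converge to a transitive nilpotent group of isometries of
$\R^s$. Any such group consists of translations. Indeed, its central elements
have constant displacement, so they are translations. If $s>0$, they span a
nonzero subspace $V$ which all linear parts fix pointwise, and we can apply
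induction to $\R^s/V$. Thus
\begin{equation}\label{e:trans}
\text{if }\gamma_np\to y,\text{ then }\gamma_n\text{ converges to the
translation by }y.
\end{equation}

\subsection{Linear coordinates on $\cN$}

\begin{lem}\label{l:coord}
We have $s=\ell$, and there are linear isomorphisms $\iota_n\colon\cN\to\R^s$
such that
\begin{enumerate}[(i)]
\item the Lie brackets induced on $\R^s$ by $\iota_n$ tend to zero;
\item if $\gamma_np\to y$, then $\iota_n(\gamma_n)\to y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u_1,\dots,u_k$ be those elements from Lemma \ref{l:basis} that have length
$a_i=|u_i|\le3\delta_n$. They depend on $n$, but we may assume that their number
does not. Give the letter $u_i^{\pm1}$ the weight $a_i$. By \eqref{e:cut} and
Lemma \ref{l:basis},
\begin{itemize}
\item[(a)] every $\gamma\in\Gamma$ is a word of weight at most
$9(|\gamma|+\delta_n)$.
\end{itemize}
Since $\tilde M$ is simply connected, $\Gamma$ is presented by the set
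$S(p,3\delta_n)$ and the relations $\gamma\gamma'=\gamma''$ among its elements
\cite{Mac}. Rewriting these by Lemma \ref{l:basis}, we see that
\begin{itemize}
\item[(b)] $\Gamma$ is presented by the $u_i$ and relators of weight at most
$27\delta_n$.
\end{itemize}

Let $\cF$ be the free nilpotent Lie group of class $c$ on $e_1,\dots,e_k$, with
a left-invariant metric in which the $e_i$ are unit vectors. The elements
$x_i=a_ie_i$ generate a lattice $\Lambda_n$, which is free nilpotent. A word of
weight $t$ in the $x_i$ lies within distance $t$ of the identity. Let
$q_n\colon\cF\to\cN$ be the epimorphism with $q_n(x_i)=u_i$, and let $K_n$ be its
kernel. We may assume that the subspaces $K_n$ converge to a subspace $K$ of
codimension $\ell$. We claim that
\begin{itemize}
\item[(c)] $\Lambda_n$ is $o(1)$-dense in $\cF$, and $\Lambda_n\cap K_n$ is
$o(1)$-dense in $K_n$.
\end{itemize}
The group $\Lambda_n\cap K_n$ has rank $\dim K_n$, so it is a lattice in $K_n$.
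It is generated by the relators in (b) and their iterated commutators, of length
at most $c$, with the $x_i^{\pm1}$. So both lattices in (c) are generated by
elements of size $o(1)$. Among the iterated commutators of these generators,
choose a basis $t_1,\dots,t_d$ of the ambient group adapted to its lower central
series. Going down this series and taking integer parts, we write any element as
a lattice element times $t_1^{\theta_1}\cdots t_d^{\theta_d}$ with
$0\le\theta_j<1$. This proves (c).

Let $\alpha\colon\cF\to\R^s$ be the linear map that vanishes on brackets and has
$\alpha(e_i)=\lim u_i^{\lfloor1/a_i\rfloor}p$. We claim that
\begin{itemize}
\item[(d)] if $w_n\in\Lambda_n$ and $w_n\to w$, then $q_n(w_n)p\to\alpha(w)$.
\end{itemize}
By \eqref{e:trans}, any sublimit of the maps
$t\mapsto u_i^{\lfloor t/a_i\rfloor}p$ is additive. It is also Lipschitz, so it
equals $t\mapsto t\alpha(e_i)$. This proves (d) for elements of the form
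$x_1^{m_1}\cdots x_k^{m_k}$. It remains to show that $|q_n(w_n)|\to0$ when $w_n$
is bounded and lies in the $r$-th term of the lower central series of
$\Lambda_n$, for $r\ge2$. We use descending induction on $r$.

Modulo the next term, $w_n$ is a product of powers of basic commutators of length
$r$. As $w_n$ is bounded, the commutator with entries $x_{i_1},\dots,x_{i_r}$ has
exponent $O(1/(a_{i_1}\cdots a_{i_r}))$. Expand this exponent in the mixed base
$\lfloor1/a_{i_1}\rfloor,\dots,\lfloor1/a_{i_r}\rfloor$. This writes it as a sum
of boundedly many products $m_1\cdots m_r$ with $|m_j|a_{i_j}\le1$.

Commutators are multilinear modulo the next term. So $w_n$ is a product of
boundedly many commutators with entries $x_{i_j}^{m_j}$ and of a bounded element
of the next term. The images of these entries lie in $S(p,1)$. By
\eqref{e:trans}, the images of the commutators therefore converge to the
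identity. This proves (d).

By (a) and (d), $\alpha$ is onto. By (c) and (d), $K\subset\ker\alpha$.
Conversely, let $\alpha(w)=0$, and choose $w_n\in\Lambda_n$ converging to $w$.
By (d) and (a), $q_n(w_n)=q_n(v_n)$ for some $v_n$ tending to the identity. Hence
$w=\lim w_nv_n^{-1}\in K$. Thus $K=\ker\alpha$ and $s=\ell$.

Choose a linear complement $W$ to $K$, and put
$\iota_n=\alpha\circ(q_n|_W)^{-1}$. Then $\iota_nq_n\to\alpha$. Now (i) holds
because $\alpha$ vanishes on brackets, and (ii) follows from (a) and (d).
\end{proof}

From now on we identify $\cN$ with $\R^s$ by $\iota_n$.

\subsection{A smooth function}
We use the smoothing theorem of Greene and Wu \cite{GW}. Suppose that a Lipschitz
function has second derivative at most $\lambda$ along unit speed geodesics, in
the sense of distributions, near a compact set. Then on that set it is a uniform
limit of smooth functions with $\Hess\le\lambda+o(1)$.

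Consider the function
\[
x\mapsto\min_{d(p,a)\le10}\bigl(\tfrac12d(x,a)^2-\tfrac14d(p,a)^2\bigr).
\]
For large $n$, Hessian comparison shows that near $\bar B_5(p)$ it satisfies the
hypothesis with $\lambda=3/2$. The corresponding function on the ball of radius
$5$ in $\R^s$ is $-|x|^2/2$, the minimum being attained at $a=2x$. We obtain
smooth functions $h_n$ on $B_5(p)$ with
\begin{equation}\label{e:h}
\Hess h_n\le2\qquad\text{and}\qquad h_n\to-\tfrac12|x|^2\ \text{ uniformly}.
\end{equation}

Write $v_n\to v$ if $v_n$ is the initial unit vector of a segment $[x_n,y_n]$,
where $x_n\to x$, $y_n\to y\ne x$ and $v=(y-x)/|y-x|$. Then
\begin{equation}\label{e:dh}
dh_n(v_n)\to-\langle x,v\rangle\qquad\text{if }|x|<5.
\end{equation}
Indeed, for small $t>0$ we have $h_n(\exp tv_n)\le h_n(x_n)+t\,dh_n(v_n)+t^2$.
This gives $\liminf dh_n(v_n)\ge-\langle x,v\rangle$. The same inequality, with
$v_n$ replaced by the direction of steepest descent, shows that $|dh_n|$ is
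bounded at $x_n$. Now choose $v_n'\to-v$ at $x_n$. By Toponogov's theorem
$|v_n+v_n'|\to0$, so the lower bound for $v_n'$ is the required upper bound for
$v_n$.

\subsection{The center of mass}
Fix a smooth function $\beta\ge0$ with $\beta(0)>0$ that vanishes on
$(-\infty,-1/2]$. Let $\psi_n=\beta\circ h_n$ on $B_2(p)$ and $\psi_n=0$
elsewhere. These smooth functions converge to $\psi(x)=\beta(-|x|^2/2)$. For
$x\in\tilde M$ and $z\in\cN$ put
\[
\Psi_n(x,z)=\frac1{\#S(p,1)}\sum_{\gamma\in\Gamma}
\psi_n(\gamma^{-1}x)\cdot(z^{-1}\gamma),
\]
where the group element $z^{-1}\gamma$ is regarded as a vector.

For large $n$ the weights have positive sum at every $x$. In a basis adapted to
the lower central series, the $i$-th coordinate of $z^{-1}\gamma$ is $-z_i$ plus
a polynomial in $\gamma$ and $z_1,\dots,z_{i-1}$. So the equation
$\Psi_n(x,z)=0$ has a unique solution $z=f_n(x)$, which is smooth in $x$.
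Since $\Psi_n(\gamma x,\gamma z)=\Psi_n(x,z)$, the map
$f_n\colon\tilde M\to\cN$ is $\Gamma$-equivariant.

Consider the counting measures on $\Gamma p$, divided by $\#S(p,1)$. By the
Bishop--Gromov inequality, a ball of fixed radius in the orbit is covered by
boundedly many unit balls centered on the orbit. So these measures subconverge.
The limit is nonzero and translation invariant, hence equal to $b\,dy$ with
$b>0$. By Lemma \ref{l:coord}, if $x_n\to x$, then
\[
\Psi_n(x_n,z)\to b\int\psi(x-y)\,(y-z)\,dy=b'\,(x-z),\qquad b'=b\int\psi>0.
\]
The derivatives in $z$ converge too, as these maps are polynomials of bounded
degree in $z$. By \eqref{e:trans} and \eqref{e:dh}, so do the derivatives along
$v_n\to v$. The implicit function theorem now gives
\begin{equation}\label{e:f}
f_n(x_n)\to x\qquad\text{and}\qquad df_n(v_n)\to v.
\end{equation}

Taking for $v$ the vectors of a basis, we see that $f_n$ is a submersion on
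$B_1(p)$ for large $n$. By equivariance it is a submersion everywhere. It
descends to a submersion of $M$ onto the nilmanifold $N=\Gamma\backslash\cN$,
which is a fiber bundle since $M$ is closed. This map is an isomorphism on
$\pi_1$, and $\pi_2N=0$. So its fiber $F_n=f_n^{-1}(0)$ is connected and simply
connected. This proves the first assertion of Theorem \ref{C}.

Since $\cN$ is contractible, $\tilde M\cong F_n\times\R^\ell$. Let $D_n$ be the
preimage under $f_n$ of the closed ball of radius $3$ in $\R^s$. It is compact
and connected, and its inclusion in $\tilde M$ is a homotopy equivalence. By
\eqref{e:f} and connectedness,
\begin{equation}\label{e:D}
B_{3-o(1)}(p)\subset D_n\subset B_{3+o(1)}(p).
\end{equation}

Finally, the regular fiber over $0$ is the zero set of a map $f_n'$ on a small
ball about $p$, obtained by lifting and smoothing a distance chart of $\R^s$.
Composed with the inverse of the chart, $f_n'$ satisfies \eqref{e:f}, by the
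proof of \eqref{e:dh}. Hence the maps $(1-t)f_n+tf_n'$, $0\le t\le1$, are
submersions whose zero sets stay close to $p$. These zero sets are therefore all
diffeomorphic, and by \eqref{e:D} and \eqref{e:f} the first one is all of $F_n$.
\qed

\begin{rmk}\label{rmk:fiber}
Here, as in \cite{KPT}, the bundle is built from the $n$-th metric. Since
$F_n\times\R^\ell\cong\tilde M$, all $F_n$ have the same homotopy type and
Pontryagin classes. In dimension at least five, these data determine a closed
simply connected manifold up to finitely many diffeomorphism types \cite{Nov}.
In dimension at most three, $F_n$ is a point or a sphere, by the classification
of surfaces and the Poincar\'e conjecture. So if $\dim F_n\ne4$, the fiber is
constant along a subsequence, and it is almost nonnegatively curved in the
generalized sense of \cite{KPT} word for word. We do not prove this constancy in
dimension four. The dependence on $n$ is not discussed in \cite{KPT}.
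\end{rmk}

\section{Nilpotency of a finite cover}\label{s:A}

We keep the notation of Section \ref{s:C}. Since $\tilde M$ is homotopy
equivalent to $F_n$, its homology is finitely generated.

\subsection{A bound on eigenvalues}

\begin{lem}\label{l:eig}
For large $n$, every eigenvalue of every $\gamma\in S(p,1)$ on
$H^*(\tilde M;\mathbb C)$ has absolute value at most $e^{10m}$.
\end{lem}

\begin{proof}
Let $\Phi$ be the time $5$ map of the smooth vector field $\nabla h_n$,
restricted to $D_n$. A trajectory starting in $D_n$ has $h_n\ge-9/2-o(1)$, so it
stays in $B_4(p)$. By \eqref{e:dh}, $h_n$ grows along it at rate at least
$1-o(1)$ while it is outside $B_1(p)$. So it enters $B_1(p)$ before time $5$, and
$h_n\ge-1/2-o(1)$ from then on. Thus $\Phi(D_n)\subset B_{1+o(1)}(p)$. Also
$|d\Phi|\le e^{10}$, because $\Hess h_n\le2$.

By \eqref{e:D}, $\gamma\circ\Phi$ maps $D_n$ to itself. It is homotopic in
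$\tilde M$ to $\gamma$, so it acts on $H^*(D_n)=H^*(\tilde M)$ as $\gamma$ does.
Let the closed form $\omega$ represent an eigenvector with eigenvalue $\lambda$,
and let $\sigma$ be a smooth cycle in $D_n$ with $\int_\sigma\omega\ne0$. For all
$j\ge1$,
\[
|\lambda|^j\,\Bigl|\int_\sigma\omega\Bigr|
=\Bigl|\int_\sigma\bigl((\gamma\circ\Phi)^j\bigr)^*\omega\Bigr|
\le\mathrm{const}\cdot e^{10mj}.
\]
Letting $j\to\infty$ gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
The characteristic polynomials of elements of $\Gamma$ on
$H^*(\tilde M;\mathbb C)$ are monic and integral, of fixed degree. By Lemma
\ref{l:eig}, the eigenvalues of elements of $S(p,1)$ therefore lie in a finite
set that does not depend on $n$. Let $J$ exceed its cardinality. If
$|\gamma|\le1/J$ and $\lambda$ is an eigenvalue of $\gamma$, then two of the
numbers $\lambda,\lambda^2,\dots,\lambda^J$ coincide. So $\lambda$ is a root of
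unity.

By the Lie--Kolchin theorem, a solvable complex linear group has a
triangularizable subgroup of finite index. Fix a subgroup
$\Gamma'\subset\Gamma$ of finite index that acts on $H^*(\tilde M;\mathbb C)$ by
triangular matrices. The diameters of $\tilde M/\Gamma'$ tend to zero. So for
large $n$, by \eqref{e:cut}, $\Gamma'$ is generated by finitely many elements
with $|\gamma|\le1/J$. Hence its diagonal characters have finite images.

Consequently some subgroup $\Gamma''\subset\Gamma'$ of finite index acts
unipotently on $H^*(\tilde M;\mathbb C)$ and trivially on the finite torsion
subgroup of $H_*(\tilde M;\Z)$. It then acts nilpotently on $H_*(\tilde M;\Z)$.
By \cite[II.2.19]{HMR}, a connected CW complex is nilpotent if its fundamental
group is nilpotent and acts nilpotently on the integral homology of the universal
cover. So $\tilde M/\Gamma''$ is a nilpotent space. \qed

\section{Open questions}\label{s:open}

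An explicit value of $C(m)$ is asked for in \cite{KPT}. In our proof of Theorem
\ref{B}, the only ineffective step is Lemma \ref{l:ab}, which concerns a single
scale.

\begin{quest}
Can the constants in Lemma \ref{l:ab} be obtained directly from Toponogov's
theorem, without passing to a limit?
\end{quest}

\begin{quest}
When the fibers $F_n$ are four-dimensional, can they be chosen diffeomorphic to
one another?
\end{quest}

\end{document}
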